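# The Exact Boundary of Predictable Mean-Field Chaos in Random Recurrent Neural Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a chaotic random network, the mean-field trajectory of one neuron can be fixed by its own past. Yadav, Shaidurov, and Kadmon recently showed that this happens when the nonlinearity has Gaussian or faster Fourier decay. We replace this sufficient condition by a necessary and sufficient one. The Fourier tail of the nonlinearity defines a running smoothing width $\sigma(q)$, and the process is perfectly predictable exactly when $\int^\infty\sigma(q)\,dq/q$ diverges, whatever the gain. The predictable class extends to Fourier decay $\exp(-k^2/\ln^2k)$. It contains processes with no strip of analyticity, and even processes with only two derivatives. We also prove that the Krylov rate bounds the largest Lyapunov exponent, $\lambda_L\le\alpha$, at every gain, and we identify the cases of equality. Away from the chaotic transition this ordering had only been observed numerically. For regular tails, the integral that decides predictability also sets the horizon reached with $p$ Krylov modes, which falls from $\ln p$ to $\ln\ln p$ at the boundary.

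## I. Introduction

Randomly coupled rate neurons become chaotic when their coupling is strong enough [1]. For a large network, dynamical mean-field theory (DMFT) describes each neuron by a stationary Gaussian process whose covariance is fixed self-consistently [1,2]. Such a process is *singular*, or perfectly predictable, if its past determines its future. Krein's theorem decides this from a logarithmic integral of the power spectral density (PSD) [3].

Yadav, Shaidurov, and Kadmon [4] applied this test to the Sompolinsky–Crisanti–Sommers (SCS) model. They found that Gaussian or faster Fourier decay of the nonlinearity makes the covariance analytic in a strip, so that the process is singular. Asymptotic arguments gave the opposite answer for tails $\exp(-|k|^\beta)$ with $\beta<2$ and for piecewise smooth nonlinearities. The boundary between the two behaviors was not located. The width of the strip cannot locate it, because a spectrum may satisfy Krein's condition without decaying exponentially.

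Here we determine the boundary. We work with the spectral form of the mean-field equation, in which every term is positive. This gives matching upper and lower bounds on the logarithm of the PSD for essentially any nonlinearity, with no assumption on the shape of its Fourier tail.

Positivity also settles a question left open in Ref. [4]. The Krylov growth rate $\alpha$ was found there to exceed the Lyapunov exponent $\lambda_L$, analytically near the transition for smooth odd nonlinearities and numerically otherwise. Bounds of this type are known for Hamiltonian operator dynamics [5,6], but their derivations do not cover a dissipative network. Mean-field theory gives $\lambda_L$ [1,7], and more recently the whole Lyapunov spectrum [8], only through equations that must in general be solved numerically. We prove $\lambda_L\le\alpha$, together with a stronger inequality that involves only the first two Lanczos coefficients.

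## II. Predictability for an Arbitrary Nonlinearity

The SCS network is

$$\dot x_i=-x_i+\sum_{j=1}^NJ_{ij}\phi(x_j),\qquad J_{ij}\sim\mathcal N(0,g^2/N).\tag{1}$$

Its stationary mean-field process is Gaussian, with a covariance $\Delta(\tau)$ obeying [1,2]

$$(1-\partial_\tau^2)\Delta(\tau)=g^2\langle\phi(x(0))\phi(x(\tau))\rangle.\tag{2}$$

We allow $x$ to have a constant mean $m$, as produced by a bias or a mean coupling. By a *chaotic state* we mean any continuous covariance that solves Eq. (2) and tends to a limit $\Delta_\infty<\Delta_0\equiv\Delta(0)$. All results below concern these states. We write

$$D=\Delta_0-\Delta_\infty,\qquad\rho(\tau)=\frac{\Delta(\tau)-\Delta_\infty}{D}=\int S(\omega)e^{-i\omega\tau}d\omega,$$

so that the PSD $S$ is a probability density. Krein's theorem [3] states that the process is singular if and only if

$$\int\frac{\ln S(\omega)}{1+\omega^2}\,d\omega=-\infty.\tag{3}$$

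Throughout, $c$ and $C$ denote positive constants that may depend on $\phi$ and on the state. The notation $A\asymp B$ means $cB\le A\le CB$.

*Running smoothing width.—* Let $\phi$ grow at most polynomially, and set $F(x)=\phi(x)e^{-x^2}$. For $q\ge1$ define

$$H(q)=1-\ln\frac{\int_{|k|>q}|\hat F|^2dk}{\int|\hat F|^2dk},\qquad\sigma(q)=\min_{1\le k\le q}\frac{\sqrt{H(k)}}{k},\qquad I(q)=\int_1^q\sigma(k)\frac{dk}{k}.\tag{4}$$

Convolving a step with a Gaussian of small width $\sigma_0$ gives $H(q)\approx\sigma_0^2q^2$ at large $q$. Thus $\sigma(q)$ measures how much Gaussian smoothing $\phi$ appears to have at wavenumbers up to $q$.

Our only regularity assumption is $H(q)\ge c\ln q$. It holds whenever $F$ has a square-integrable derivative of some positive fractional order, and so admits all Lipschitz functions as well as steps.

**Result 1.** *In every chaotic state, as $q\to\infty$,*

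$$-\ln S(\omega)\asymp q^2\sigma(q)^2\qquad\text{at}\qquad\omega=q^2\sigma(q).\tag{5}$$

*The process is perfectly predictable if and only if*

$$\int_1^\infty\sigma(q)\,\frac{dq}{q}=\infty.\tag{6}$$

The proof is in Secs. S1–S4. Condition (6) involves $\phi$ alone, so no change of gain or bias can move a chaotic state from one class to the other. When $H(q)/q^2$ decreases, it reads $\int^\infty\sqrt{H(q)}\,q^{-2}dq=\infty$. This is a Paley–Wiener condition on the nonlinearity, with the logarithm replaced by its square root. The class of Ref. [4] corresponds to $\sigma(\infty)>0$.

The square root has a simple origin. Wavenumber $q$ feeds Hermite orders $n\sim q^2$, with weight $e^{-H(q)}$. Order $n$ adds $n$ independent frequencies, and their sum reaches $\omega$ at a cost $e^{-c\omega^2/n}$. The two costs balance at $\omega\sim q\sqrt H$, where $-\ln S/\omega\sim\sqrt H/q$.

*Examples.—* Consider the bounded, odd, entire functions

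$$\phi_\zeta(x)=\int_0^\infty\sin(kx)\,\exp\!\Big[-\frac{k^2}{\ln^\zeta(e+k)}\Big]dk.\tag{7}$$

They cross the boundary at $\zeta=2$ (Sec. S4). The last column below anticipates Sec. IV.

| Nonlinearity | $\sigma(q)$ | $-\ln S(\omega)$ | Predictable | Horizon |
|---|---|---|---|---|
| Gaussian or faster tail | $1$ | $\omega$ | yes | $\ln p$ |
| $\phi_\zeta$, $0<\zeta<2$ | $(\ln q)^{-\zeta/2}$ | $\omega(\ln\omega)^{-\zeta/2}$ | yes | $(\ln p)^{1-\zeta/2}$ |
| $\phi_2$ | $1/\ln q$ | $\omega/\ln\omega$ | yes | $\ln\ln p$ |
| $\phi_\zeta$, $\zeta>2$ | $(\ln q)^{-\zeta/2}$ | $\omega(\ln\omega)^{-\zeta/2}$ | no | |
| $\tanh$ | $q^{-1/2}$ | $\omega^{2/3}$ | no | |

The last row proves the tail obtained asymptotically in Ref. [4]. In the second and third rows the covariance has no strip of analyticity, yet the past fixes the future.

Even smoothness is unnecessary. The function

$$\phi(x)=\sum_{j\ge1}k_j^{-3/2}\sin(k_jx),\qquad k_1=1,\quad k_{j+1}=\exp(e^{k_j}),\tag{8}$$

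satisfies Eq. (6), although its mean-field trajectories have no third mean-square derivative (Sec. S4).

## III. Krylov Growth and the Lyapunov Exponent

Let $\alpha_1,\alpha_2,\dots$ be the Lanczos coefficients of $S$, that is, the off-diagonal entries of its Jacobi operator $J$. Let $t_S$ be the supremum of those $t$ for which $\int\cosh(t\omega)S\,d\omega<\infty$. This is the half-width of the strip in which $\Delta$ is analytic. Following Refs. [4,5], the Krylov rate is $\alpha=\pi/(2t_S)$, with $\alpha=\infty$ if $t_S=0$.

In this section $\phi$ is locally absolutely continuous and $\langle\phi'^2\rangle<\infty$. The mean-field Lyapunov exponent is [1,2,7]

$$\lambda_L=-1+\sqrt{1-E_0},\tag{9}$$

where $E_0$ is the ground-state energy of $-\partial_\tau^2+U(\tau)$, with $U=1-g^2\langle\phi'(x(0))\phi'(x(\tau))\rangle$.

Two more rates enter. One is the asymptotic decay rate $\kappa=1/\tau_\infty$ of $\rho$, which satisfies $0<\kappa\le1$. The other is

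$$\gamma=\sqrt{\tfrac12\alpha_2^2-\alpha_1^2}.\tag{10}$$

**Result 2.** *In every chaotic state,*

$$\lambda_L(\lambda_L+2)\le\gamma(\gamma+2\kappa),\qquad\gamma\le\alpha.\tag{11}$$

*In particular,*

$$\lambda_L\le\gamma\le\alpha.\tag{12}$$

*The first inequality in Eq. (11) is an equality exactly when a single nonlinear Hermite order is present, and then $\gamma=\alpha$. The equality $\lambda_L=\alpha$ holds exactly when the linear order is absent as well.*

The proof is in Sec. S5. Equality is attained by the states of the Hermite polynomials $\phi(x)=\mathrm{He}_n(x/\sqrt{\Delta_0})$, $n\ge2$, so the constant in Eq. (12) cannot be improved. A monotone nonlinearity always has a linear component, and then $\lambda_L<\alpha$ strictly. This covers erf, smoothed tanh, and smoothed ReLU at all gains.

The bound remains useful when $\alpha=\infty$, as for tanh, because $\gamma$ is finite. For $\Delta_\infty=0$ it requires only equal-time averages:

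$$2\gamma^2=2+g^2\langle\phi'^2\rangle-3g^2\langle\phi^2\rangle/\Delta_0.\tag{13}$$

Since $\kappa\le2\gamma$, Eq. (11) also gives $\lambda_L\le\frac52\alpha^2$. The two rates therefore separate whenever $\alpha$ is small, whether or not $\phi$ is odd.

The Hamiltonian bound of Ref. [5] limits the growth rate of a *squared* commutator by $2\alpha$. The squared separation of two network trajectories grows at rate $2\lambda_L$. Equation (12) is thus the dissipative counterpart of that bound, with the same constant.

## IV. Prediction Horizon at Finite Resolution

Resolving $p$ Krylov modes means knowing the fluctuating part of $x$ and its first $p-1$ derivatives at one instant. The normalized conditional variance a time $t$ later is

$$\mathcal E_p(t)=\min_{\deg P<p}\int|e^{-i\omega t}-P(\omega)|^2S(\omega)\,d\omega.\tag{14}$$

Example (8) shows that these derivatives need not exist in a predictable state. We therefore exclude abrupt drops of $\sigma$ by assuming

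$$\sigma(bq)\ge c\,b^{-1/2}\sigma(q)\qquad(b,q\ge1).\tag{15}$$

Every entry of the table satisfies this condition.

**Result 3.** *Assume Eqs. (6) and (15). Then the prediction horizon is of order $I(p)$. Precisely, as $p\to\infty$,*

$$\mathcal E_p(t)\le\frac{Ct^2}{I(p)^2}\ \text{ for all }t,\qquad\inf_{t\ge CI(p)}\mathcal E_p(t)\to1.\tag{16}$$

*If $t_S>0$, then $\mathcal E_p\big(r\ln p/(2\alpha)\big)$ tends to $0$ for $0\le r<1$ and to $1$ for $r>1$.*

The proof is in Sec. S6. The last statement establishes the WKB estimate of Ref. [4]. Combined with Eq. (12), it shows that forecasting to time $t$ takes at least $e^{(2\lambda_L-o(1))t}$ modes. Equation (16) extends the horizon to the new part of the predictable class. For $\phi_2$, the number of modes needed is doubly exponential in $t$.

## V. Conclusions

A single integral, computed from the nonlinearity, decides whether the chaotic mean-field process generates innovations. Its integrand fixes the PSD tail, and for regular tails its rate of divergence fixes the cost of prediction. Analyticity is the special case in which the divergence is logarithmic. In that case the cost grows at least as fast as the squared separation of nearby network states.

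These are statements about stationary solutions of DMFT and about the exponent (9). We have not addressed the convergence of finite networks to these solutions, or which solution is selected when several coexist.

---

# Supplemental Material

## S1. Hermite Form of the Mean-Field Equation

Write $x(t)=m+\sqrt{\Delta_\infty}\,z+\sqrt D\,y(t)$. Here $z$ is a standard Gaussian variable and $y$ is an independent Gaussian process with covariance $\rho$. Mehler's formula gives

$$g^2\langle\phi\phi\rangle=D\sum_{n\ge0}w_n\rho^n,\qquad w_n=\frac{g^2}{D\,n!}\,\mathbb E_z\Big[\big(\mathbb E_y\,\phi(x)\mathrm{He}_n(y)\big)^2\Big]\ge0,\tag{S1}$$

with $\sum w_n<\infty$. We say that order $n$ is present if $w_n>0$.

As $\tau\to\infty$, Eq. (2) gives $\ddot\rho\to\Delta_\infty/D-w_0$. This limit vanishes because $\rho$ is bounded. With $\kappa^2=1-w_1$,

$$\ddot\rho=\kappa^2\rho-\sum_{n\ge2}w_n\rho^n.\tag{S2}$$

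Put $\nu_k=2w_{k+1}/(k+2)$ for $k\ge1$. Energy conservation, $\rho(\infty)=0$, and $\dot\rho(0)=0$ yield

$$\kappa^2=\sum_k\nu_k,\qquad\dot\rho^2=\rho^2\sum_k\nu_k(1-\rho^k).\tag{S3}$$

Since $\rho$ is not constant, $w_{n_0}>0$ for some $n_0\ge2$, and $0<\kappa\le1$.

The function $\rho$ never vanishes, since $\rho=\dot\rho=0$ is an equilibrium of Eq. (S2). It never returns to $1$, since a covariance that does so is periodic. Hence $v=-\dot\rho/\rho$ is positive for $\tau>0$ and tends to $\kappa$. It follows that $S$ is bounded and continuous, with $S(0)>0$.

The Fourier transform of Eq. (S2) is

$$(\kappa^2+\omega^2)S(\omega)=\sum_{n\ge2}w_nS^{*n}(\omega),\tag{S4}$$

where $S^{*n}$ is the $n$-fold convolution. If $S>0$ on $(-a,a)$, then Eq. (S4) makes it positive on $(-n_0a,n_0a)$. Thus $S>0$ everywhere. Integrating Eq. (S4) shows that $S$ has finite variance.

*Existence for the examples.—* Take $m=\Delta_\infty=0$ and fix $\Delta_0$. Let $\phi$ be nonlinear, with $\langle\phi\rangle=0$ and $\langle\phi'^2\rangle<\infty$. Choose $g$ so that $w_1+\sum\nu_k=1$. Then $\rho=e^{-u}$ solves Eq. (S2) and tends to zero, where

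$$\ddot u=\tfrac12\sum_kk\nu_ke^{-ku},\qquad u(0)=\dot u(0)=0.$$

The right side is Lipschitz for $u\ge0$, so Picard iteration from $u_0=0$ converges. If $e^{-u_j}$ is positive definite, so is $\ddot u_{j+1}$. The Lévy–Khintchine formula then makes $e^{-u_{j+1}}$ positive definite. The limit is therefore a covariance, and defines a chaotic state.

## S2. Hermite Weights and Fourier Decay

For $n\ge2$ let $T_n=\sum_{j\ge n}w_j$ and $h_n=\min\{n,\,1+\ln(T_2/T_n)\}$. For $\omega\ge1$ define

$$K(\omega)=\inf_{q\ge1}\Big[H(q)+\frac{\omega\sqrt{H(q)}}q\Big],\qquad\tilde K(\omega)=\inf_{n\ge2}\Big[h_n+\omega\sqrt{\frac{h_n}n}\Big].\tag{S5}$$

In this section we show that

$$K\asymp\tilde K,\qquad T_n\le Cn^{-c}.\tag{S6}$$

For Gaussian tails, links between Fourier and Hermite decay are well known; see, e.g., Ref. [9]. We need a version for arbitrary tails and arbitrary window widths.

Let $\|\psi\|_{>q}$ be the $L^2$ norm of $\hat\psi$ on $|k|>q$. Let $N_n(\psi)$ be the root-mean-square size of the part of $\psi(x)$ with Hermite degree at least $n$ in $y$. Both are seminorms, and $T_n=g^2N_n(\phi)^2/D$. Also $N_n(\psi)\le\langle|\psi|^2\rangle^{1/2}\le C\|\psi\|_{L^2(dx)}$.

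Fix $\beta>\max\{1,1/(4D)\}$ and set $G_b(x)=e^{-\beta(x-b)^2}$. Let $\Gamma$ be either $e^{-x^2}$ or $e^{-(x-a)^2/4D}$ with $|a-m|\le\sqrt{\Delta_\infty}$. Then $G_b/\Gamma$ is a Gaussian of fixed width and of height at most $Ce^{Cb^2}$.

The transform of $\phi G_b$ is, up to a constant, the convolution of the transforms of $\phi\Gamma$ and $G_b/\Gamma$. Splitting the former at $|k|=q$ and using Young's inequality gives

$$\|\phi G_b\|_{>2q}\le Ce^{Cb^2}\big(\|\phi\Gamma\|_{>q}+e^{-cq^2}\big).\tag{S7}$$

*From Fourier to Hermite.—* Take $\Gamma=e^{-x^2}$ and split $\phi G_b$ at wavenumber $2q$. Equation (S7) bounds $N_n$ of the high part. The low part is a superposition of waves $e^{ikx}$ with $|k|\le2q$ and total amplitude at most $C\sqrt q\,e^{Cb^2}$.

The Hermite weights of $e^{ikx}$ are Poisson with mean $Dk^2$. Hence $N_n(e^{ikx})^2\le(eDk^2/n)^n\le e^{-n}$ for $n\ge4e^2Dq^2$. For $n\ge Cq^2$ we obtain

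$$N_n(\phi G_b)\le Ce^{Cb^2}\big(\|F\|_{>q}+e^{-cq^2}\big).$$

Polynomial growth of $\phi$ gives a second bound, $N_n(\phi G_b)\le Ce^{-cb^2}$. Take the geometric mean of the two, with a small weight $\theta>0$ on the first. The result is integrable in $b$. Since $\int G_b(x)\,db$ is constant,

$$N_n(\phi)\le C\big(\|F\|_{>q}+e^{-cq^2}\big)^\theta\qquad(n\ge Cq^2).\tag{S8}$$

*From Hermite to Fourier.—* The event $|z|\le1$ has probability above $1/2$. So for some $a$ in the range above, there is a polynomial $P$ of degree less than $n$ with $\|(\phi-P)\Gamma\|_{L^2}\le CN_n(\phi)$, where $\Gamma=e^{-(x-a)^2/4D}$.

Up to a phase and a rescaling, the transform of $P\Gamma$ is a combination of the first $n$ Hermite functions $\chi_j$, and its norm is bounded. Mehler's formula gives

$$\sum_{j<n}\chi_j(k)^2\le2^n\sum_{j\ge0}2^{-j}\chi_j(k)^2\le C2^ne^{-ck^2}.$$

By Cauchy–Schwarz, $\|\phi\Gamma\|_{>C\sqrt n}\le C(N_n(\phi)+e^{-n})$.

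Insert this in Eq. (S7), and take a geometric mean with the bound $\|\phi G_b\|_{L^2}\le C(1+|b|)^C$. Now integrate over $b$, using the fact that $e^{-x^2}$ is a superposition of the $G_b$ with Gaussian weights. For small $\theta$,

$$\|F\|_{>q}\le C\big(N_n(\phi)+e^{-cn}\big)^\theta\qquad(q\ge C\sqrt n).\tag{S9}$$

*Comparison.—* Let $\bar H=\min\{H,q^2\}$. Take logarithms in Eqs. (S8) and (S9). Additive constants can be absorbed because $h_n,\bar H\ge1$, so

$$h_n\ge c\bar H(q)\quad(n\ge Cq^2),\qquad\bar H(q)\ge ch_n\quad(q\ge C\sqrt n).$$

These inequalities compare the two infima in Eq. (S5) term by term. They leave out the terms with bounded $n$, bounded $q$, or $H(q)>q^2$. Each such term is at least $c\omega$, while $K,\tilde K\le C\omega$. This proves $K\asymp\tilde K$. The assumption $H\ge c\ln q$ and Eq. (S8) give $T_n\le Cn^{-c}$.

## S3. Two-Sided Bounds on the PSD

In this section we prove that, for $\omega\ge1$,

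$$e^{-C\tilde K(\omega)}\le S(\omega)\le Ce^{-c\tilde K(\omega)}.\tag{S10}$$

### S3.A Upper bound

Fix $R\ge1$. For $t\ge0$ define

$$f(\omega)=\cosh\big(t\min\{|\omega|,R\}\big),\qquad M(t)=\int fS\,d\omega,\qquad Z(t)=\sum_{n\ge2}w_n\min\{M(t)^n,e^{tR}\}.$$

The weight satisfies $f(a+b)+f(a-b)\le2f(a)f(b)$. For $|a|,|b|\le R$ this follows from the addition formula. Otherwise $f(a)f(b)\ge\max f$.

Since $S$ is even, induction gives $\int fS^{*n}\le\min\{M^n,e^{tR}\}$. Equation (S4) then yields

$$M''\le\int\omega^2fS\,d\omega\le Z,\qquad M(0)=1,\quad M'(0)=0.\tag{S11}$$

To obtain a pointwise bound, let $B=\sup fS$, which is finite. The inequality $f(\omega)\le2f(\omega-\xi)f(\xi)$ gives $fS^{*n}\le2B\int fS^{*(n-1)}$. Hence $\omega^2fS\le2BZ$, and $fS\le B/2$ for $|\omega|\ge2\sqrt Z$. The supremum is therefore reached at smaller $|\omega|$, so

$$S(R)\cosh(tR)\le B\le\|S\|_\infty\cosh\big(2t\sqrt{Z(t)}\big).\tag{S12}$$

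It remains to control $Z$. From $w_n=T_n-T_{n+1}\le2\sqrt{T_n}(\sqrt{T_n}-\sqrt{T_{n+1}})$ we get

$$\sum_{n\ge2}w_ne^{h_n/2}\le2\sqrt e\,T_2\equiv Z_0.$$

Write $\tilde K=\tilde K(R)$, which is at most $2R$ because $h_2=1$. Set

$$\epsilon=\frac{\tilde K^2}{8R^2},\qquad t_*=\frac{\delta\tilde K}R,\qquad\delta=\tfrac14\min\{1,Z_0^{-1/2}\}.$$

By Eq. (S5), each $n$ satisfies either $h_n\ge\tilde K/2$ or $R\sqrt{h_n/n}\ge\tilde K/2$. In the first case $t_*R\le h_n/2$. In the second case $n\epsilon\le h_n/2$. Thus $Z(t)\le Z_0$ as long as $t\le t_*$ and $M(t)\le1+\epsilon$.

Under the same conditions, Eq. (S11) gives $M\le1+Z_0t_*^2/2\le1+\epsilon/4$. By continuity, both bounds persist up to $t_*$. Since $2t_*\sqrt{Z_0}\le1$, Eq. (S12) gives $S(R)\le Ce^{-\delta\tilde K(R)}$.

### S3.B Lower bound

*Extension to higher frequencies.—* For $a\ge0$ let $s(a)=\min_{|\omega-a|\le1}S(\omega)$ and $\ell=-\ln s$. Within distance $3/2$ of $a+b$ we have $S*S\ge s(a)s(b)/2$. The measure $S^{*(n_0-2)}$ has positive mass on $[-\frac12,\frac12]$. Keeping only the term $n_0$ in Eq. (S4) gives

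$$\ell(a+b)\le\ell(a)+\ell(b)+C\ln(2+a+b).\tag{S13}$$

Suppose that $\ell\le\Lambda$ on $[0,L]$, where $L\ge2$ and $\Lambda\ge\ln L$. For $a>L$, let $j$ be the least integer with $a/2^j\le L$. Halving $j$ times gives

$$\ell(a)\le2^j\Lambda+C\sum_{i<j}2^i\ln(2+2^{j-i}L)\le C2^j\Lambda.$$

Therefore, for all $a\ge0$,

$$\ell(a)\le C\Lambda(1+a/L).\tag{S14}$$

The choice $L=2$ shows that $\ell(a)\le C(1+a)$.

*Spreading by one Hermite order.—* The local limit theorem states that normalized sums with a bounded density and finite variance have densities converging uniformly to a Gaussian [10]. Together with $S>0$, it gives $S^{*j}(\xi)\ge c/\sqrt j$ for all $j\ge1$ and $|\xi|\le3\sqrt j$.

Let $1\le r\le l$ be integers, and put $d=\sqrt{l/r}$. Divide $l$ summands into $r$ blocks with sizes between $d^2/2$ and $2d^2$. For $|\omega|\le\sqrt{lr}$, restrict the sum of the first $i$ blocks to lie within $d/2$ of $i\omega/r$, for each $i<r$. Each block sum is then at most $2d$ in modulus, and its density there is at least $c/d$. Hence

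$$S^{*l}(\omega)\ge d^{\,r-1}(c/d)^r\ge l^{-1/2}e^{-Cr}\qquad(|\omega|\le\sqrt{lr}).\tag{S15}$$

*Combining the two estimates.—* Fix $n$ and write $h=h_n$. We must show that $\ell(a)\le C(h+a\sqrt{h/n})$. If $n\le16h$, this follows from $\ell(a)\le C(1+a)$.

Otherwise $T_n=T_2e^{1-h}$. By Eq. (S6), there is $n'\le e^{Ch}$ with $T_{n'}\le T_n/2$. Some order $l\in[n,n')$ therefore has $w_l\ge T_n/(2n')\ge e^{-Ch}$.

Keep only this order in Eq. (S4), and use Eq. (S15) with $r=\lceil h\rceil$. We find $\ell\le Ch$ on $[0,L]$, where $L=\sqrt{lr}-1$. Here $L\ge\max\{2,\sqrt{nh}/2\}$ and $\ln L\le Ch$. Equation (S14) gives the required bound, and minimizing over $n$ completes the proof of Eq. (S10).

## S4. The Predictability Criterion and Examples

### S4.A Proof of Result 1

Let $H_*(q)=q^2\sigma(q)^2$. Because $H$ is nondecreasing,

$$H_*(q)=\inf_{k\ge1}H(k)\max\{1,q^2/k^2\}.$$

Thus $H_*$ is nondecreasing, lies between $1$ and $H$, and tends to infinity. Since $\sigma$ is nonincreasing, the function $\omega(q)=q^2\sigma=q\sqrt{H_*}$ satisfies $\omega(q)\ge q$ and $1\le d\ln\omega/d\ln q\le2$.

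Consider the expression $H(k)+\omega(q)\sqrt{H(k)}/k$. For $k\ge q$ its first term is at least $H_*(q)$. For $k\le q$ its second term is at least $H_*(q)$. At the minimizer defining $\sigma(q)$, neither term exceeds $H_*(q)$. Therefore

$$H_*(q)\le K(\omega(q))\le2H_*(q),\qquad\int_{\omega(1)}^{\omega(q)}\frac{K(\omega)}{\omega^2}\,d\omega\asymp I(q).\tag{S16}$$

Equations (S6), (S10), and (S16) give Eq. (5). Krein's condition (3) then gives Eq. (6). ∎

### S4.B Regular tails

Suppose that $\phi(x)=\int_0^\infty a(k)\sin(kx)\,dk$ with $a\ge0$. For $q>0$,

$$|\hat F(q)|=\frac{\sqrt\pi}2\int_0^\infty a(k)\big[e^{-(q-k)^2/4}-e^{-(q+k)^2/4}\big]dk.$$

This covers Eq. (7). It also covers tanh, for which $a(k)=1/\sinh(\pi k/2)$.

The integrand is nonnegative, and in both cases $a$ eventually decreases. For large $q$ it follows that $c\,a(q+1)\le|\hat F(q)|\le C[a(q/2)+e^{-cq^2}]$. Hence $H\asymp q^2/\ln^\zeta q$ for $\phi_\zeta$, and $H\asymp q$ for tanh.

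The upper estimate does not use positivity. Any $\phi$ whose transform is $O(e^{-ck^2/\ln^2|k|})$ at large $|k|$ has $\sigma(q)\ge c/\ln q$ for large $q$, and is predictable.

### S4.C A predictable process of finite smoothness

The function (8) is bounded and Lipschitz. Its windowed transform is a sum of Gaussians centered at $\pm k_j$. For $q\ge2k_j$ this gives $\|F\|_{>q}\le C(e^{-cq^2}+k_{j+1}^{-3/2})$, so that $H(q)\ge c\min\{q^2,e^{k_j}\}$.

For smaller $q$ we use $H\ge1$. Together these bounds give $\sigma(q)\ge c/k_j$ for all $q\le e^{k_j/2}$. For large $j$, the intervals $[k_j,e^{k_j/2}]$ are disjoint, and each contributes at least a fixed positive amount to $I$. Thus Eq. (6) holds.

All the sines contribute to a given odd Hermite coefficient with the same sign. Hence, for odd $n$, $w_n$ is at least $ck_j^{-3}$ times the Poisson weight of mean $\Delta_0k_j^2$. It follows that $\sum n^2w_n\ge ck_j$ for every $j$, so this sum diverges. The fourth moment of $S^{*n}$ is at least $cn^2$. Multiplying Eq. (S4) by $\omega^4$ and integrating shows that $\int\omega^6S\,d\omega=\infty$.

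## S5. Proof of the Lyapunov Bound

Differentiating Eq. (S1) with respect to $\rho$ gives $U=\kappa^2-\sum_{n\ge2}nw_n\rho^{n-1}$, with $\sum nw_n=g^2\langle\phi'^2\rangle<\infty$. Define

$$A_j(\tau)=\sum_kk^j\nu_k\rho(\tau)^k,\qquad a_j=A_j(0),\qquad j=0,1,2.$$

By Eq. (S3), the logarithmic velocity $v=-\dot\rho/\rho$ obeys

$$v^2=a_0-A_0,\qquad\dot v=\tfrac12A_1,\qquad\ddot v=-\tfrac12A_2v.\tag{S17}$$

The function $\psi_1=-\dot\rho=v\rho$ is the usual zero mode, $\ddot\psi_1=U\psi_1$. The second and fourth moments of $S$ are therefore $\mu_2=a_1/2$ and $\mu_4=-U(0)\mu_2$, where $-U(0)=(a_2+3a_1)/2$. Since $\alpha_1^2=\mu_2$ and $\alpha_1^2+\alpha_2^2=\mu_4/\mu_2$, Eq. (10) becomes

$$4\gamma^2=a_2.\tag{S18}$$

In particular $2\gamma\ge\kappa$. Equation (13) follows from $(n-1)^2/(n+1)=n-3+4/(n+1)$ and $\sum_{n\ge1}2w_n/(n+1)=1$.

### S5.A Comparison with a hyperbolic profile

Fix $\tau>0$. Consider the probability distributions $P_k\propto k\nu_k\rho^k$ and $Q_k\propto\nu_k(1-\rho^k)$. Their ratio $Q_k/P_k\propto(\rho^{-k}-1)/k$ increases with $k$. Hence $\langle k\rangle_P^2\le\langle k\rangle_Q^2\le\langle k^2\rangle_Q$, that is,

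$$\Big(\frac{A_2}{A_1}\Big)^2\le\frac{a_2-A_2}{v^2}.\tag{S19}$$

Let $\eta=\dot v/v=A_1/(2v)$, so that $-\dot\eta=A_2/2+\eta^2$. Equation (S19) says that $A_2^2/4\le(4\gamma^2-A_2)\eta^2$. Therefore

$$\dot\eta^2\le\eta^2(\eta^2+4\gamma^2),\qquad\frac d{d\tau}\operatorname{arsinh}\frac{2\gamma}\eta\le2\gamma.$$

Since $\eta(0^+)=\infty$, integration gives

$$\eta\ge\frac{2\gamma}{\sinh2\gamma\tau}=\frac d{d\tau}\ln\tanh\gamma\tau.$$

Integrating once more from $\tau$ to infinity, where $v\to\kappa$, yields $v\le\kappa\tanh\gamma\tau$. Combining the two bounds,

$$\frac{\dot\psi_1}{\psi_1}=\eta-v\ge\frac{\gamma}{\sinh\gamma\tau\cosh\gamma\tau}-\kappa\tanh\gamma\tau.\tag{S20}$$

### S5.B Lower bound on the ground-state energy

We remove the node of the zero mode by setting

$$\psi(\tau)=\frac{\psi_1(\tau)}{\sinh\gamma\tau}.$$

This function is even and positive. Near the origin, $\psi_1=\mu_2\tau+O(\tau^3)$ and $\dot\psi_1=\mu_2+O(\tau^2)$, so $\psi$ is continuously differentiable there. For $\tau>0$, Eq. (S20) gives

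$$\frac{\ddot\psi}\psi-U=\gamma^2+\frac{2\gamma^2}{\sinh^2\gamma\tau}-2\gamma\coth(\gamma\tau)\frac{\dot\psi_1}{\psi_1}\le\gamma^2+2\gamma\kappa.\tag{S21}$$

We now apply Barta's method [11]. For a smooth, compactly supported $\chi$, integration by parts gives

$$\int(\dot\chi^2+U\chi^2)=\int\psi^2\Big[\frac d{d\tau}\frac\chi\psi\Big]^2+\int\Big(U-\frac{\ddot\psi}\psi\Big)\chi^2\ge-(\gamma^2+2\gamma\kappa)\int\chi^2.\tag{S22}$$

Thus $\lambda_L(\lambda_L+2)=-E_0\le\gamma(\gamma+2\kappa)$. Since $\kappa\le1$, it follows that $\lambda_L\le\gamma$.

### S5.C Upper bound on the analytic strip

For $t<t_S$, let $M_\infty(t)=\int\cosh(t\omega)S\,d\omega=e^{Y(t)}$. Equation (S4) gives $M_\infty''+\kappa^2M_\infty=\sum_{n\ge2}w_nM_\infty^n$. Its first integral is

$$Y'^2=\sum_k\nu_k(e^{kY}-1).$$

Jensen's inequality gives $\sum_kk\nu_ke^{kY}\ge a_1e^{a_2Y/a_1}$. Integrating in $Y$, we find $Y'^2\ge(a_1^2/a_2)(e^{a_2Y/a_1}-1)$. Hence

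$$t\le\frac{\sqrt{a_2}}{a_1}\int_0^\infty\frac{dY}{\sqrt{e^{a_2Y/a_1}-1}}=\frac\pi{\sqrt{a_2}}=\frac\pi{2\gamma}.$$

This proves $\gamma\le\alpha$.

### S5.D Cases of equality

If only one $\nu_k$ is nonzero, then $\rho=\operatorname{sech}^{2/k}(\gamma\tau)$ and $\alpha=\gamma$. Equations (S19)–(S21) become equalities, and $\psi$ is the ground state. This is the Pöschl–Teller problem, familiar from the near-critical network [7] and from solvable nonreciprocal models [12].

If two or more $\nu_k$ are nonzero, Eq. (S19) is strict, and so is Eq. (S21). A ground state exists because $E_0\le0<\kappa^2=U(\infty)$. Approximating it by test functions in Eq. (S22) gives $E_0>-\gamma(\gamma+2\kappa)$.

Finally, $\lambda_L=\alpha$ requires equality throughout Eq. (11) together with $\kappa=1$, that is, $w_1=0$. ∎

## S6. Proof of the Horizon Estimates

Equation (14) is a problem of weighted polynomial approximation. Logarithmic rates for weights near $e^{-|\omega|}$, and the use of Poisson integrals to obstruct approximation, are classical in that subject [13]. The travel time $\sum1/\alpha_n$ is the discrete form of the WKB time in Ref. [4]; see also the Krylov light cones of Ref. [14]. The new input here is Eq. (S10).

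### S6.A Accurate prediction before the horizon

Equation (15) gives $H_*(bq)\ge cbH_*(q)$, and we always have $\omega(bq)\le b^2\omega(q)$. By Eq. (S16), $K(b\omega)\ge c\sqrt b\,K(\omega)$ for $b\ge1$.

For large $n$, choose $R_n=\omega(q_n)$ with $K(R_n)=n$. Then $q_n\le R_n\le Cn^2\le n^3$. By Eq. (S10), the moments of $S$ obey

$$\mu_{2n}\le R_n^{2n}\Big[1+CR_n\int_1^\infty b^{2n}e^{-cn\sqrt b}\,db\Big]\le(CR_n)^{2n}.$$

Equation (S16) gives $n\ge R_n\sigma(q_n)$, so $\mu_{2n}^{-1/2n}\ge c\,\sigma(n^3)/n$.

The monic orthogonal polynomial has the least norm among monic polynomials of its degree. Hence $(\alpha_1\cdots\alpha_n)^2\le\mu_{2n}$. Carleman's inequality, $\sum_{n\le p}(b_1\cdots b_n)^{1/n}\le e\sum_{n\le p}b_n$, now gives, for large $p$,

$$d_p\equiv\sum_{n=1}^p\frac1{\alpha_n}\ge\frac1e\sum_{n=1}^p\mu_{2n}^{-1/2n}\ge c\,I(p).$$

Since $d_p\to\infty$, Carleman's criterion [15] makes $J$ essentially self-adjoint and the polynomials complete in $L^2(S\,d\omega)$. Thus $\mathcal E_p(t)=\sum_{n\ge p}|\langle e_n|e^{-iJt}|e_0\rangle|^2$.

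Let $X$ be the diagonal operator with entries $\min\{d_n,d_p\}$, where $d_0=0$. The commutator $[J,X]$ has only nearest-neighbor entries, each of modulus at most one. Its norm is therefore at most $2$. Since $Xe_0=0$, we have $\|Xe^{-iJt}e_0\|\le2|t|$. This gives $\mathcal E_p(t)\le4t^2/d_p^2$, the first part of Eq. (16).

### S6.B Loss of information after the horizon

Let $L=p\ln p$ and

$$t_p=\frac1\pi\int_0^L\frac{-\ln S(\omega)}{1+\omega^2}\,d\omega.$$

Equations (S10) and (S16) give $t_p\le C+CI(p^2)\le C+2CI(p)$, where the last step uses that $\sigma$ is nonincreasing. We show that $\mathcal E_p(t)\to1$ whenever $t-t_p\to\infty$.

Let $P$ have degree less than $p$, with $\int|P|^2S\le1$. Expanding in Legendre polynomials on $[-1,1]$ gives $|P(\omega)|\le[C_1(1+|\omega|)]^p$ for some $C_1\ge1$. Define

$$Q(\omega)=\begin{cases}-\frac12\ln\big(S(\omega)/\|S\|_\infty\big),&|\omega|\le L,\\(p+1)\ln[C_1(1+|\omega|)],&|\omega|>L.\end{cases}$$

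Uniformly in $p$, we have $0\le Q\le C(1+|\omega|)$ and $\int|P|^2e^{-2Q}d\omega\le C$.

Let $\Pi_\xi(\omega)=\pi^{-1}[1+(\omega-\xi)^2]^{-1}$ be the Poisson kernel. The region $|\omega|>L$ contributes $O(1)$ to $\int Q\Pi_0$, so $\int Q\Pi_0=t_p+O(1)$. The identity $\Pi_\xi-\Pi_0=\Pi_\xi\,(2\omega\xi-\xi^2)/(1+\omega^2)$ then gives $\int Q\Pi_\xi\le t_p+C(1+\xi^2)$. Subharmonicity of $\ln|P|$ and Jensen's inequality yield

$$\ln|P(\xi+i)|\le\tfrac12\ln\int|P|^2e^{-2Q}\Pi_\xi+\int Q\Pi_\xi\le t_p+C_2(1+\xi^2).$$

Fix $A>C_2$. Shifting the contour to $\operatorname{Im}\omega=1$ gives, for real $u$,

$$\Big|\int P(\omega)e^{-A\omega^2}e^{i\omega(t+u)}d\omega\Big|\le Ce^{t_p-t-u}.\tag{S23}$$

The functions $e^{-A\omega^2+i\omega u}/S(\omega)$ belong to $L^2(S\,d\omega)$, because $S\ge e^{-C(1+|\omega|)}$. By uniqueness of Fourier transforms, their span is dense. Approximate the constant function $1$ within $\delta$ by a finite combination of them. Equation (S23) gives

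$$\sqrt{1-\mathcal E_p(t)}=\sup_P\Big|\int Pe^{i\omega t}S\,d\omega\Big|\le\delta+C_\delta e^{t_p-t}.$$

Since $\delta$ is arbitrary, the second part of Eq. (16) follows.

### S6.C Sharp constant in the analytic class

Assume $t_S>0$. We first show that $-\ln S(\omega)/\omega\to t_S$.

For $t<t_S$, we have $Z(t)\le\sum_{n\ge2}w_nM_\infty^n=M_\infty''+\kappa^2M_\infty<\infty$, uniformly in $R$. Equation (S12) then gives $S(\omega)\le C_te^{-t|\omega|}$.

For the opposite bound we use the theorem of de Bruijn and Erdős [16]. It states that $\ell(n)/n$ has a limit if $\ell(a+b)\le\ell(a)+\ell(b)+r(a+b)$, with $r$ nonnegative, nondecreasing, and $\sum r(n)/n^2<\infty$. Equation (S13) has this form. Moreover, $S^{*(n_0-1)}\ge c$ on $[-2,2]$, so Eq. (S4) gives $s(n)\ge cn^{-2}\int_{n-1}^{n+1}S$. If the limit exceeded $t_S$, then $M_\infty(t)$ would be finite for some $t>t_S$, a contradiction.

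It follows that $t_p=(1+o(1))\ln p/(2\alpha)$. Section S6.B then settles the case $r>1$.

For $r<1$, choose $a>\alpha$ with $ra<\alpha$. The covariance $\operatorname{sech}(a\tau)$ has PSD $(2a)^{-1}\operatorname{sech}(\pi\omega/2a)$ and prediction error $\tanh^{2p}(at)$ [5]. Since $\pi/(2a)<t_S$, a constant multiple of this PSD dominates $S$. The variational formula (14) gives

$$\mathcal E_p(t)\le C\tanh^{2p}(at)\le C\exp\big(-4p\,e^{-2at}\big).$$

At $t=r\ln p/(2\alpha)$, the right side tends to zero. ∎
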